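\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\ci}[2]{(#1\,|\,#2)}

\title[Universality of Gaussian conditional independence]{Universality of Gaussian conditional independence\\ via a rank-one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62R01, 14P10, 15A15, 68Q17}
\keywords{symmetric matrix, almost-principal minor, conditional independence, implication problem, rationality, universality}

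\begin{document}

\begin{abstract}
Boege proved that any polynomial system can be translated into conditional
independence constraints on a symmetric matrix, preserving solvability over
every infinite field. We give a short proof which uses no projective geometry.
The matrix is a diagonal block bordered by four rows and columns. Addition
comes from the Schur complement and multiplication from one vanishing
$2\times2$ determinant. We recover the negative answer to Šimeček's
rationality question and the equivalence of the Gaussian implication problem
with the existential theory of the reals. Small changes to the construction
show that one dependence statement and conditioning sets of size two suffice.
\end{abstract}

\maketitle

\section{Introduction}

A universality theorem says that a restricted family of algebraic conditions
is as expressive as arbitrary polynomial equations. The classical examples
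concern matroids. MacLane~\cite{MacLane} showed that a configuration of points
and lines can force any given algebraic number into its field of coordinates,
and Mnëv~\cite{Mnev} showed that realization spaces of oriented configurations
can be as complicated as any semialgebraic set. Both results use von~Staudt's
method of adding and multiplying with a ruler.

Conditional independence (CI) among Gaussian random variables is expressed by
the vanishing of almost-principal minors of the covariance matrix.
Boege~\cite{Boege} proved that these conditions are universal as well: to each
system of integer polynomials he assigned CI~constraints which are satisfiable
over an infinite field exactly when the system is solvable there. He deduced
that Gaussian CI~models need not have rational points, which answered a
question of Šimeček~\cite{Simecek}, and that deciding CI~implications is as
hard as the existential theory of the reals. His proof places a projective
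plane inside the matrix and carries out the von~Staudt constructions in it.
One has to check that no join or meet degenerates, and then follow the
construction by induction through a change of basis and of bilinear form. The
later treatment in his thesis~\cite[Theorem~5.38]{Thesis} is also based on
this geometry, as described in~\cite{Survey} and~\cite[(ML4)]{Compendium}.
We know of no other proof.

This article shows that the plane is unnecessary. Take four variables
$a,b,c,d$ and a set $E$ of independent variables. Each $k\in E$ contributes a
rank-one matrix to the covariances between $\{a,b\}$ and $\{c,d\}$. After
normalization this matrix is
\[
  \begin{pmatrix} 1 & y_k\\ x_k & x_ky_k \end{pmatrix},
\]
and conditioning on a subset of $E$ adds these matrices up. So CI~statements
impose linear equations on the $x_k$, on the $y_k$ and on the products
$x_ky_k$. This is enough to write down any polynomial system. The unknowns are
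allowed to vanish, so there are no degenerate cases to exclude.

Section~\ref{sec:encoding} contains the whole proof of the encoding theorem.
Sections~\ref{sec:fields} and~\ref{sec:hardness} derive the two applications.
Section~\ref{sec:remarks} covers singular Gaussians and gives two
strengthenings, one of which answers the question in~\cite[Section~6.4]{Boege}
about a bounded number of consequents.

Several ingredients are borrowed. From~\cite{Boege} we take the reading of a
CI~statement as a scalar product and the use of free diagonal entries to
achieve regularity. The applications are deduced essentially as they are
there, the first following~\cite{MacLane}. Splitting polynomials into single
operations is standard, see for example~\cite{Shor}, and the rank-one identity
is the tetrad relation of factor analysis, which goes back to
Spearman~\cite{Spearman}. What we contribute is the encoding. No result of
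these papers is assumed.

\subsection*{Notation}

Matrices are symmetric and indexed by a finite ground set~$N$. The submatrix
of $\Sigma$ with rows $S$ and columns $T$ is $\Sigma_{S,T}$, and
$\Sigma_S=\Sigma_{S,S}$. We write $pS$ for $\{p\}\cup S$ and omit the braces
around conditioning sets.

\section{Preliminaries on CI~constraints}

A symmetric matrix $\Sigma$ over a field $\KK$ is \emph{principally regular}
if all its principal minors are non-zero. Over an ordered field it is
\emph{positive-definite} if they are all positive. For distinct $p,q\in N$ and
$S\subseteq N\setminus\{p,q\}$, the \emph{CI~statement} $\ci{pq}{S}$ holds for
$\Sigma$ if $\det\Sigma_{pS,qS}=0$. For a real positive-definite $\Sigma$ this
means that, in a Gaussian vector with covariance~$\Sigma$, the components $p$
and $q$ are independent given those in~$S$.

\begin{definition}
A set $\cI$ of \emph{CI~constraints} consists of statements $\ci{pq}{S}$ and
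negated statements $\neg\ci{pq}{S}$, the latter called \emph{dependence
statements}. Its \emph{model} $\cV_\KK(\cI)$ is the set of principally regular
matrices over $\KK$ which satisfy~$\cI$. If $\KK$ is ordered, the
positive-definite ones form the \emph{positive model} $\cV^+_\KK(\cI)$.
A \emph{Gaussian CI~model} is a set of the form $\cV^+_\RR(\cI)$.
\end{definition}

The statement $\ci{pq}{}$ with empty conditioning set says $\Sigma_{pq}=0$.
Whenever $\Sigma_S$ is invertible, the Schur complement formula gives
\begin{equation}\label{eq:schur}
  \ci{pq}{S}\iff \Sigma_{pq}=\Sigma_{p,S}\,\Sigma_S^{-1}\,\Sigma_{S,q}.
\end{equation}
If $\Sigma_S$ is also diagonal, this becomes
\begin{equation}\label{eq:sum}
  \ci{pq}{S}\iff \Sigma_{pq}=\sum_{k\in S}m_k(pq),
  \qquad\text{where } m_k(pq):=\frac{\Sigma_{pk}\Sigma_{qk}}{\Sigma_{kk}}.
\end{equation}

\section{Encoding polynomial systems}\label{sec:encoding}

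\subsection{Polynomial systems as sums and products}

Let $F$ be a finite system of equations $f=0$ with
$f\in\mathbb Z[t_1,\dots,t_r]$. As in~\cite{Boege}, its size is the number of
symbols needed to write it with $0,1,+,-,\cdot$ and the unknowns. Binary
coefficients and exponents can be accommodated by repeated doubling and
squaring with extra unknowns.

\begin{lemma}\label{lem:normal}
From $F$ one can compute in polynomial time a system $G$ in unknowns
$t_0,\dots,t_n$, $n\ge r$, which consists of the equation $t_0=1$ together with
\[
  \text{\emph{sums} }\ t_i+t_j=t_l\ \ (i\ne j)
  \qquad\text{and}\qquad
  \text{\emph{products} }\ (1-t_i)\,t_j=t_l,
\]
such that over every field the solutions of $F$ are the projections of the
solutions of~$G$.
\end{lemma}

\begin{proof}
Write $t_0$ for $1$ and $t_0-t_0$ for $0$, and name each compound subterm by a
new unknown. A difference is a sum read backwards, and $u=0$ can be written
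$u+t_0=t_0$. Thus, apart from $t_0=1$, only equations $u+v=w$ and $uv=w$
between unknowns remain. Replace each $u+u=w$ by $ut_0=u'$ and $u+u'=w$, with
$u'$ new. Then replace each $uv=w$ by $(1-u)v=s$ and $s+w=v$, with $s$ new.
\end{proof}

\subsection{Sums and products as CI~constraints}

Let $E$ be a finite set with a distinguished element~$0$, and let
$N=E\sqcup\{a,b,c,d\}$.

\begin{definition}
The \emph{frame} $\cB(E)$ consists of the constraints
\begin{enumerate}
\item[(B1)] $\ci{kl}{}$ for all distinct $k,l\in E$,
\item[(B2)] $\ci{ac}{k}$ for all $k\in E$,
\item[(B3)] $\ci{bc}{0}$, $\ci{ad}{0}$ and $\ci{bd}{0}$,
\item[(B4)] $\neg\ci{ac}{}$ and $\neg\ci{bd}{}$.
\end{enumerate}
A \emph{labeling} is a family of triples $(x_k,y_k,z_k)\in\KK^3$, $k\in E$,
with $z_k=x_ky_k$ for all $k$ and $x_0=y_0=z_0=1$. A matrix \emph{represents}
the labeling if, for every $S\subseteq E$,
\[
  \ci{bc}{S}\Leftrightarrow\sum_{k\in S}x_k=1,\qquad
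  \ci{ad}{S}\Leftrightarrow\sum_{k\in S}y_k=1,\qquad
  \ci{bd}{S}\Leftrightarrow\sum_{k\in S}z_k=1.
\]
\end{definition}

\begin{lemma}\label{lem:frame}
\leavevmode
\begin{enumerate}
\item Every $\Sigma\in\cV_\KK(\cB(E))$ represents a labeling, namely
\[
  x_k=\frac{m_k(bc)}{\Sigma_{bc}},\qquad
  y_k=\frac{m_k(ad)}{\Sigma_{ad}},\qquad
  z_k=\frac{m_k(bd)}{\Sigma_{bd}}.
\]
\item If $\KK$ is infinite, every labeling is represented by some
$\Sigma\in\cV_\KK(\cB(E))$. If $\KK$ is ordered, $\Sigma$ can be chosen
positive-definite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (B1) the block $\Sigma_E$ is diagonal, so \eqref{eq:sum} applies to all
$S\subseteq E$. For each $k\in E$ we have
\begin{equation}\label{eq:tetrad}
  m_k(ac)\,m_k(bd)=m_k(bc)\,m_k(ad),
\end{equation}
since both sides equal
$\Sigma_{ak}\Sigma_{bk}\Sigma_{ck}\Sigma_{dk}/\Sigma_{kk}^2$. By (B2) and
(B3), the case $k=0$ reads $\Sigma_{ac}\Sigma_{bd}=\Sigma_{bc}\Sigma_{ad}$,
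and this product is non-zero by~(B4). Hence $x_k,y_k,z_k$ are well defined.
Divide \eqref{eq:tetrad} by this product. As $m_k(ac)=\Sigma_{ac}$ by (B2),
the result is $z_k=x_ky_k$. Finally, (B3) says $x_0=y_0=z_0=1$, and the three
equivalences are~\eqref{eq:sum}.

(2) Let $x$, $y$ and $\mathbf 1$ be the row vectors $(x_k)$, $(y_k)$ and
$(1,\dots,1)$ indexed by~$E$. With rows and columns in the order $a,b,c,d,E$,
put
\[
  \Sigma=\left(\begin{array}{cccc|c}
    * & 1 & 1 & 1 & \mathbf 1\\
    1 & * & 1 & 1 & x\\
    1 & 1 & * & 1 & \mathbf 1\\
    1 & 1 & 1 & * & y\\ \hline
    \mathbf 1^{\mathsf T} & x^{\mathsf T} & \mathbf 1^{\mathsf T} & y^{\mathsf T} & I
  \end{array}\right).
\]
Then $m_k(ac)$, $m_k(bc)$, $m_k(ad)$, $m_k(bd)$ equal $1$, $x_k$, $y_k$,
$z_k$. By \eqref{eq:sum}, $\Sigma$ satisfies the frame and represents the
labeling, whatever the entries $*$ are.

Choose these entries one at a time. Start from the identity block and adjoin
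the indices $p=b,d,a,c$ in turn. Each new principal minor has the form
\[
  \det\Sigma_{pT}=\Sigma_{pp}\det\Sigma_T+(\text{terms without }\Sigma_{pp}),
\]
where $\det\Sigma_T$ is an earlier principal minor, or $1$ if $T=\emptyset$.
If the earlier minors are non-zero, so are the new ones for all but finitely
many $\Sigma_{pp}$. If the earlier minors are positive, so are the new ones
for all sufficiently large $\Sigma_{pp}$.
\end{proof}

\begin{definition}
Given $F$, let $G$ be as in Lemma~\ref{lem:normal}. Let $E$ contain two
indices $i$ and $i'$ for each unknown $t_i$, $0\le i\le n$, and one index $e$
for each product in~$G$. The set $\cI(F)$ consists of $\cB(E)$ and the
statements in the middle column of the following table. The right column shows
what they say about a represented labeling.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
For each & Statements & Meaning\\ \hline
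unknown $t_i$
  & $\ci{ad}{i}$, $\ci{bc}{i'}$, $\ci{bd}{i,i'}$
  & $y_i=x_{i'}=z_i+z_{i'}=1$\\
sum $t_i+t_j=t_l$
  & $\ci{bd}{i,j,l'}$
  & $z_i+z_j+z_{l'}=1$\\
product $e\colon(1-t_i)t_j=t_l$
  & $\ci{bc}{e,i}$, $\ci{ad}{e,j'}$, $\ci{bd}{e,l'}$
  & $x_e+x_i=y_e+y_{j'}=z_e+z_{l'}=1$
\end{tabular}
\end{center}
\end{definition}

The set $\cI(F)$ is computed in polynomial time and does not depend on the
field. It has two dependence statements, and its conditioning sets have at
most three elements.

\begin{theorem}\label{thm:main}
For every infinite field $\KK$, the system $F$ has a solution in $\KK$ if and
only if $\cV_\KK(\cI(F))\ne\emptyset$. If $\KK$ is ordered, this is also
equivalent to $\cV^+_\KK(\cI(F))\ne\emptyset$. Each
$\Sigma\in\cV_\KK(\cI(F))$ yields the solution
$t_i=\Sigma_{bi}\Sigma_{ci}/(\Sigma_{ii}\Sigma_{bc})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frame}, either model is non-empty if and only if some
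labeling satisfies the right column of the table. Put $t_i=x_i$. Since
$z_k=x_ky_k$, the first row says precisely that
\[
  (x_i,y_i,z_i)=(t_i,\,1,\,t_i),\qquad
  (x_{i'},y_{i'},z_{i'})=(1,\,1-t_i,\,1-t_i).
\]
Given this, the normalization at the index $0$ says $t_0=1$, and the second
row says $t_i+t_j+(1-t_l)=1$. The third row says
\[
  (x_e,y_e,z_e)=(1-t_i,\,t_j,\,t_l),
\]
and this triple satisfies $z_e=x_ey_e$ exactly when $(1-t_i)t_j=t_l$. So the
labelings which satisfy the table correspond bijectively to the solutions
of~$G$. Now apply Lemma~\ref{lem:normal}.
\end{proof}

\section{Algebraic numbers and Šimeček's question}\label{sec:fields}

Šimeček~\cite{Simecek} asked whether a non-empty Gaussian CI~model always
contains a rational matrix. Boege's negative answer rests on the following
analogue of MacLane's theorem.

\begin{theorem}\label{thm:fields}
For every finite extension $\KK/\QQ$ there is a set $\cI$ of CI~constraints
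such that, for every field $\LL\supseteq\QQ$, the model $\cV_\LL(\cI)$ is
non-empty if and only if $\KK$ embeds into~$\LL$. For ordered $\LL$ the same
holds for $\cV^+_\LL(\cI)$.
\end{theorem}

\begin{proof}
By the primitive element theorem, $\KK\cong\QQ[t]/(f)$ for an irreducible
integer polynomial~$f$. Thus $\KK$ embeds into $\LL$ exactly when $f$ has a
root in~$\LL$. Apply Theorem~\ref{thm:main} to $f=0$.
\end{proof}

\begin{corollary}\label{cor:numbers}
For every real algebraic number $\alpha$ there is a non-empty Gaussian
CI~model on which
$\Sigma_{b1}\Sigma_{c1}/(\Sigma_{11}\Sigma_{bc})=\alpha$ holds identically.
In particular, each of its matrices has an entry of degree at least
$(\deg\alpha)^{1/4}$ over~$\QQ$.
\end{corollary}

\begin{proof}
Let $f$ be the minimal polynomial of $\alpha$, and let $[\beta,\gamma]$ be an
interval with rational endpoints in which $\alpha$ is the only root of~$f$.
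The system $f(t_1)=0$, $t_1-\beta=t_2^2$, $\gamma-t_1=t_3^2$ has real
solutions, and all of them have $t_1=\alpha$. Clear denominators and apply
Theorem~\ref{thm:main}. The degree bound holds because four entries generate a
field containing~$\alpha$.
\end{proof}

\begin{example}
Lemma~\ref{lem:frame} gives a model without rational points on only seven
variables. Take $E=\{0,1,2\}$ and add $\ci{bc}{1,2}$, $\ci{ad}{1,2}$,
$\ci{bd}{1}$ and $\ci{bd}{0,1,2}$ to the frame. These say $x_2=1-x_1$,
$y_2=1-y_1$, $x_1y_1=1$ and $x_2y_2=-1$. Hence $x_1+y_1=3$, and the solutions
are given by $\{x_1,y_1\}=\{(3\pm\sqrt5)/2\}$.
\end{example}

\section{Complexity of the implication problem}\label{sec:hardness}

Let $\mathcal L$ and $\mathcal M$ be sets of CI~statements. The implication
$\bigwedge\mathcal L\Rightarrow\bigvee\mathcal M$ is valid for regular
Gaussians if and only if $\cV^+_\RR(\mathcal L\cup\neg\mathcal M)$ is empty.
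The elements of $\mathcal M$ are its \emph{consequents}.

\begin{theorem}\label{thm:etr}
From a system of polynomial equations and inequalities with integer
coefficients, one can compute in polynomial time a CI~implication which is
valid for regular Gaussians if and only if the system has no real solution.
There is also a polynomial-time reduction in the opposite direction. Thus the
implication problem is polynomial-time equivalent to the existential theory of
the reals; more precisely, it is $\forall\RR$-complete.
\end{theorem}

\begin{proof}
After changing signs, every constraint which is not an equation has the form
$f\ne0$, $f>0$ or $f\ge0$. Using a new unknown $s$ each time, replace these by
$sf=1$, $s^2f=1$ and $f=s^2$, respectively. This gives a system of equations
$F$ which is solvable over $\RR$ exactly when the original system is. Let
$\mathcal L$ be the set of non-negated statements in $\cI(F)$. By
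Theorem~\ref{thm:main}, the implication
\[
  \bigwedge\mathcal L\;\Rightarrow\;\ci{ac}{}\vee\ci{bd}{}
\]
is valid if and only if $F$ has no real solution.

Conversely, a real matrix $\Sigma$ is positive-definite if and only if
$\Sigma=AA^{\mathsf T}$ and $AB=I$ for some square matrices $A$ and~$B$. For
each statement $\ci{pq}{S}$ in a given implication, introduce an unknown
vector $\lambda$ with $\Sigma_S\lambda=\Sigma_{S,q}$. By \eqref{eq:schur}, the
statement is then equivalent to $\Sigma_{pq}=\Sigma_{p,S}\lambda$. So the
counterexamples to the implication are described by a system of polynomial
size.
\end{proof}

The first reduction works unchanged over any ordered field whose positive
elements are squares. For equations and inequations alone it works over any
infinite field, with principally regular matrices.

\section{Remarks}\label{sec:remarks}

\subsection{Singular Gaussians}

For a positive-semidefinite $\Sigma$, the statement $\ci{pq}{S}$ is
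interpreted as $\ci{pq}{T}$, where $T\subseteq S$ is any subset such that
$\Sigma_T$ is invertible and has the same rank as $\Sigma_S$;
see~\cite[Section~6.1]{Boege}. Suppose that such a matrix satisfies $\cI(F)$.
If $\Sigma_{kk}=0$ for some $k\in E$, then $\ci{ac}{k}$ would mean
$\ci{ac}{}$, contrary to~(B4). So $\Sigma_E$ is diagonal and invertible. All
conditioning sets lie in $E$, so every constraint keeps its usual meaning.
The proof of Lemma~\ref{lem:frame}(1) uses regularity only for this block.
Hence Theorem~\ref{thm:main}, Corollary~\ref{cor:numbers} and the hardness in
Theorem~\ref{thm:etr} hold for semidefinite models, with no additional
constraints.

\subsection{The number of consequents}

The reduction in~\cite{Boege} needs a number of consequents which grows with
the input, and Section~6.4 of that paper asks whether this number can be
bounded. The proof of Theorem~\ref{thm:etr} uses two. We can do with one by
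passing non-vanishing along binomial CI~equations, a familiar device in the
subject; compare~\cite{Sullivant}.

\begin{proposition}\label{prop:one}
Theorem~\ref{thm:main} remains true if $\neg\ci{bd}{}$ is replaced in the
frame by $\ci{a0}{b}$ and $\ci{c0}{d}$. Thus the implication problem is
$\forall\RR$-complete even for a single consequent.
\end{proposition}

\begin{proof}
The new frame implies the old one. Indeed, $\ci{ac}{0}$ and $\neg\ci{ac}{}$
give $\Sigma_{a0}\Sigma_{c0}\ne0$. The two new statements read
$\Sigma_{a0}\Sigma_{bb}=\Sigma_{ab}\Sigma_{b0}$ and
$\Sigma_{c0}\Sigma_{dd}=\Sigma_{cd}\Sigma_{d0}$, so
$\Sigma_{b0}\Sigma_{d0}\ne0$. Then $\ci{bd}{0}$ gives $\Sigma_{bd}\ne0$.

In the matrix of Lemma~\ref{lem:frame}(2), the entries $\Sigma_{ab}$ and
$\Sigma_{cd}$ occur in no other constraint. After adjoining $b$ and $d$, set
$\Sigma_{ab}=\Sigma_{bb}$ and $\Sigma_{cd}=\Sigma_{dd}$, and then adjoin $a$
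and $c$ as before. The two new statements hold because
$\Sigma_{a0}=\Sigma_{b0}=\Sigma_{c0}=\Sigma_{d0}=1$.
\end{proof}

\subsection{The size of conditioning sets}

Only the sums in $G$ require conditioning sets of size three. They can be
removed, using the classical idea that multiplication and the map
$u\mapsto1-u$ determine addition; compare~\cite{Dicker}.

\begin{proposition}
Theorem~\ref{thm:main} and Proposition~\ref{prop:one} hold for a modified
$\cI(F)$ in which all conditioning sets have at most two elements.
\end{proposition}

\begin{proof}
Replace each sum $u+v=w$ in $G$ by the following equations in new unknowns
$\varepsilon,\delta,s$:
\[
  \varepsilon\delta=t_0,\qquad
  (1-\varepsilon u)\,s=\varepsilon v,\qquad
  (1-\varepsilon u)(1-s)=1-\varepsilon w.
\]
Adding the last two gives $\varepsilon(u+v-w)=0$, so the three equations imply
$u+v=w$. Conversely, if $u+v=w$, choose $\varepsilon\ne0$ with
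$\varepsilon u\ne1$, which is possible in an infinite field. Then
$\delta=1/\varepsilon$ and $s=\varepsilon v/(1-\varepsilon u)$ solve them.
After naming subterms, only equations of the forms $1-g=g'$ and $gh=h'$ occur.
The first is the product $(1-g)t_0=g'$. The second is equivalent to
$(1-g)t_0=g'$ and $(1-g')h=h'$, with $g'$ new. The resulting system has no
sums, so the second row of the table is never used.
\end{proof}

The bound two is optimal for Corollary~\ref{cor:numbers}: if all conditioning
sets have at most one element, a non-empty Gaussian CI~model has a rational
point. To see this, scale a matrix in the model to have unit diagonal, and
write its non-zero off-diagonal entries as $\pm\exp(-u_{pq})$ with
$u_{pq}>0$. Once signs and zeros are fixed, the truth of the constraints
depends only on which of the equations $u_{pq}=u_{pk}+u_{qk}$ hold. The
positive vectors which satisfy exactly the same of these equations as $u$ form
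a non-empty, relatively open cone in a rational subspace. This cone contains
an integer vector~$\nu$. Replacing $\exp(-u_{pq})$ by $|N|^{-\nu_{pq}}$ gives
a rational matrix which satisfies the constraints and is strictly diagonally
dominant, hence positive-definite.

\end{document}
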